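\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prb}[thm]{Problem}
\newtheorem{glassumption}[thm]{Global Assumption}
\numberwithin{equation}{section}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\Tm}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dia}{\renewcommand{\qedsymbol}{$\diamond$}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\begin{document}

\title[Random Terms in Random Groupoids]{Random Terms in Random Groupoids:\\
Term Continuity and Short Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random groupoid, asymptotically complete, term continuous, height of terms}
\subjclass[2020]{08A40, 60C05, 68Q06}

\begin{abstract}
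We prove Clark's conjecture that almost every finite groupoid is
asymptotically complete and has no separating relations, and is therefore
term continuous. In fact, we determine the limit distribution of the
operation induced by a random term: apart from the values forced by
idempotent elements, its values are independent and nearly uniform.
We also prove that in almost every $n$-element groupoid, for all $k$
simultaneously, every $k$-ary term operation is induced by a term of height
$(k+O(\log 2k))\log_2 n$. The leading term is best possible. In particular,
almost every finite groupoid has a discriminator term of polynomial length.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Suppose we are given the multiplication table of a finite groupoid and asked
to produce a Maltsev term. If the table was filled in at random, such a term
very likely exists. By a theorem of Murski\v{\i}~\cite{murskii}, almost every
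finite groupoid is \emph{idemprimal}: all idempotent operations on its
universe are term operations. But the theorem does not tell us how long the
term is, or whether a search through the terms is likely to come across it.

In practice, evolutionary searches do find such terms~\cite{gpfa}. To explain
this, Clark~\cite{eat1} introduced \emph{term continuity}, which means,
roughly, that a random local change in a large random term rarely changes its
values. The experiments and theorems in~\cite{eat2,eat3} tie the success of
several algorithms for finding terms to idemprimality together with term
continuity. The first property is known to be generic. We will show that the
second one is, too.

Let us make this precise. A \emph{groupoid} is an algebra
$\al A=\langle A;\cdot\rangle$ with one binary operation. A property holds for
\emph{almost all} finite groupoids if the proportion of the $n^{n^2}$ groupoids
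on an $n$-element set which have it tends to $1$ as $n\to\infty$. The
\emph{height} of a term is the height of its tree, variables having height
$0$, and its \emph{length} is the number of occurrences of variables in it.
Let $\Tm_{k,h}$ be the set of terms of height at most $h$ in $x_1,\dots,x_k$.

Following~\cite{eat1}, a finite groupoid $\al A$ is \emph{asymptotically
complete} if for every $k\ge1$, every $d\in A^k$, and every $a$ in the
subgroupoid generated by the entries of $d$,
\[
\liminf_{h\to\infty}
\frac{|\{t\in\Tm_{k,h}:t^{\al A}(d)=a\}|}{|\Tm_{k,h}|}>0.
\]
A \emph{separating relation} of $\al A$ is a nonempty, irreflexive, symmetric
binary relation on $A$ that is preserved by all \emph{translations}
$x\mapsto cx$ and $x\mapsto xc$ $(c\in A)$. We will use term continuity only
through the following criterion.

\begin{thm}[Clark's Continuity Theorem \cite{eat1}]
\label{thm-clark}
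If a finite groupoid is asymptotically complete and none of its subgroupoids
has a separating relation, then it is term continuous.
\end{thm}

We can now state our two questions.
\begin{enumerate}
\item[$(\dagger)$] Do almost all finite groupoids satisfy the hypotheses of
Theorem~\ref{thm-clark}?
\item[$(\ddagger)$] What height is needed to represent all $k$-ary term
operations of a random $n$-element groupoid?
\end{enumerate}

Clark conjectured that the answer to $(\dagger)$ is yes; see
\cite{eat1,clark-abs}. To our knowledge, the conjecture has so far been
supported only by experimental evidence~\cite{eat1,eat2}. Its difficult half
is asymptotic completeness. This property concerns the long-term behavior of
a quadratic dynamical system from infinitely many initial conditions, and it
does not follow even from primality (Example~\ref{exmp-nand}).

As for $(\ddagger)$, in a \emph{fixed} primal algebra the required height grows
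linearly with $k$; see Kochergin~\cite{kochergin} and Aichinger, Mudrinski, and
Opr\v{s}al~\cite{amo}. The constants in these results depend on the algebra, so
they do not bound the length of, say, a Maltsev term by a polynomial in $n$.
Neither do the proofs of Murski\v{\i}'s theorem and of its extension by Bergman
and Szendrei~\cite{bs}, which obtain terms indirectly, by excluding compatible
relations.

Our main result, Theorem~\ref{thm-main}, leads to answers to both questions.
Almost every finite groupoid carries a nearly uniform probability distribution
$\pi$ with the following property. As $h\to\infty$, the values of a random
term in $\Tm_{k,h}$ at all tuples other than $(e,\dots,e)$, with $e$
idempotent, become independent with distribution $\pi$. Moreover, arbitrary
values at any $m$ of these tuples are attained by a term of height
$O(\log(kmn))$. Clark's conjecture follows (Corollary~\ref{cor-clark}), and the
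answer to $(\ddagger)$ is $(k+O(\log 2k))\log_2n$, with an absolute implied
constant (Theorem~\ref{thm-height}).

The closest precedents for the main result concern other structures.
Savick\'y~\cite{savicky} proved a limit theorem of this kind for random Boolean
formulas over suitable connectives. Gowers and Viola~\cite{gv} showed that
repeated multiplication in a power of $\mathrm{SL}(2,q)$ turns pairwise
uniformity into approximate uniformity. Derksen, Lee, and Viola~\cite{dlv}
showed, for quasirandom groups, that polynomially many factors suffice. We
follow their strategy in Section~\ref{sec-main}, with a matrix inequality in
place of representation theory. Most of our work goes into reaching the point
where this strategy applies. In a groupoid, unlike in a group, multiplication
can make a distribution more concentrated.

Section~\ref{sec-typical} lists seven properties of almost all multiplication
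tables, which are verified in the Appendix, and constructs $\pi$. From then on
the table is fixed. We study the value of a random term at one tuple in
Section~\ref{sec-one}, at two tuples in Section~\ref{sec-two}, and at any
number of tuples in Section~\ref{sec-main}. Section~\ref{sec-appl} returns to
$(\dagger)$ and $(\ddagger)$.

\section{Typical Groupoids}
\label{sec-typical}

Let $\al A$ be a groupoid with $n$ elements, and let $I$ be a finite set. For
real functions $p,q$ on $A^I$ define
\[
(p*q)(c):=\sum_{ab=c}p(a)q(b)\qquad\text{and}\qquad Sp:=p*p,
\]
where $a,b\in A^I$ are multiplied coordinatewise. By a \emph{distribution} we
mean a probability distribution. If $p$ is a distribution, then $S^jp$ is the
distribution of the value of the complete binary tree of height $j$ whose
leaves are drawn independently from $p$. For $T\subseteq I$, the
\emph{marginal} $p^T$ is obtained by summing $p$ over the coordinates outside
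$T$. Note that $(p*q)^T=p^T*q^T$. We write $\|p\|=(\sum_a p(a)^2)^{1/2}$, and
use the corresponding operator norm for matrices.

When $k$ is fixed, $\beta_h$ denotes the distribution of $t^{\al A}$ for a
uniformly random $t\in\Tm_{k,h}$. This is a distribution on $A^I$ with $I=A^k$.
Its marginal $\beta_h^D$ describes the restriction of $t^{\al A}$ to
$D\subseteq A^k$, and we write $\beta^d_h$ if $D=\{d\}$. A term in
$\Tm_{k,h+1}$ is a variable or, uniquely, a product of two terms in
$\Tm_{k,h}$. Hence $|\Tm_{k,h}|<(k+1)^{2^h}$ by induction, and
\begin{equation}
\label{eq-rec}
\beta_{h+1}^D=(1-\epsilon_h)S\beta_h^D+\epsilon_h\beta_0^D,
\qquad\text{where }\ \epsilon_h:=\frac{k}{|\Tm_{k,h+1}|}\to0.
\end{equation}
Since $S$ is uniformly continuous on distributions, for each fixed $j$ we have
\begin{equation}
\label{eq-shadow}
\lim_{h\to\infty}\|\beta_{h+j}^D-S^j\beta_h^D\|=0.
\end{equation}

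The familiar oscillation of iterated NAND gates shows what can go wrong.

\begin{exmp}
\label{exmp-nand}
Let $A=\{0,1\}$, with $xy=0$ exactly when $x=y=1$. This groupoid is primal.
Take $k=15$, $d=(0,\dots,0)$, and $b_h:=\beta_h^d(1)$. Then $b_0=0$,
$\epsilon_h\le\frac1{16}$, and $b_{h+1}=(1-\epsilon_h)(1-b_h^2)$, so
$b_{h+2}\le2(\epsilon_h+b_h^2)$. For even $h$ we get $b_h\le\frac14$ by
induction, and hence $b_{h+2}\le 2\epsilon_h+b_h/2$. Thus $b_{2j}\to0$, and the
groupoid is not asymptotically complete.\hfill$\diamond$
\end{exmp}

We now describe the tables to which our arguments apply. Put
\[
\ell:=\ln n\qquad\text{and}\qquad \nu:=n^{0.255}.
\]
A \emph{cell} is a pair $(a,b)\in A^2$; its \emph{factors} are $a$ and $b$, and
its \emph{product} is $ab$. For $B,C,D\subseteq A$ let $e(B,C,D)$ be the number
of cells in $B\times C$ with product in $D$. For $a\in A$ let $Z_a$ be the
$A\times A$ matrix whose $(b,c)$-entry is $1-\frac1n$ if $ab=c$ and $-\frac1n$
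otherwise.

\begin{df}
\label{df-typical}
We call $\al A$ \emph{typical} if the following conditions hold.
\begin{enumerate}
\item[(T1)] $e(V,V,V)\le|V|$ whenever $V\subseteq A$ and $|V|\le\sqrt\ell$.
\item[(T2)] There are at most $\ell$ idempotent elements. Each element occurs
at most $\ell$ times in each row and each column of the table, and between
$n-n^{2/3}$ and $n+n^{2/3}$ times altogether.
\item[(T3)] $e(B,C,D)\le 6|B||C||D|/n+3\ell(|B|+|C|+|D|)$ for all
$B,C,D\subseteq A$.
\item[(T4)] $\bigl\|\sum_{a\in A}Z_a\otimes Z_a^\top\bigr\|\le\nu^2$.
\item[(T5)] For all $a\ne b$, the graph on $A$ with edges $\{(ay)z,(by)z\}$
$(y,z\in A)$ is connected and has a loop.
\item[(T6)] If $\phi,\psi$ are permutations of $A$ with
$\phi(x)\phi(y)=\psi(xy)$ for all $x,y$, then $\phi$ is the identity.
\item[(T7)] Each element has an occurrence in the table which is its only
occurrence in that row and its only occurrence in that column.
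\end{enumerate}
\end{df}

\begin{lm}
\label{lm-typical}
Almost all finite groupoids are typical.
\end{lm}

The proof is in the Appendix. In view of this lemma we make the following
convention.

\begin{glassumption}
\label{global}
Unless stated otherwise, $\al A$ is a typical groupoid whose size $n$ exceeds a
sufficiently large absolute constant. The letter $K$ denotes a sufficiently
large absolute constant, not necessarily the same in different statements.
Constants implied by $O(\cdot)$ are also absolute.
\end{glassumption}

Call a function on $A^I$ \emph{centered} if it sums to $0$ along each
coordinate. Let $Q$ be the orthogonal projection onto the centered functions on
$A$. Then $Q^{\otimes I}$ is the orthogonal projection onto the centered
functions on $A^I$. The purpose of (T4) is that it passes to all powers of
$\al A$. Montanaro~\cite{montanaro} used a partial transpose in the same way
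for random quantum channels, and a closely related operator defines
quasirandomness of Latin squares in~\cite{emm}.

\begin{lm}
\label{lm-bilinear}
Let $p,q$ be real functions on $A^I$.
\begin{enumerate}
\item[{\rm(1)}] $\|Q^{\otimes I}(p*q)\|\le\nu^{|I|}\|p\|\,\|q\|$.
\item[{\rm(2)}] If $p$ is a distribution and $\|p^T\|^2\le\gamma^{|T|}$ for all
$T\subseteq I$, then
\[
\|Sp\|^2\le(1/n+\nu^2\gamma^2)^{|I|}.
\]
\end{enumerate}
\end{lm}

\begin{proof}
For $a\in A^I$ put $Z_a:=\bigotimes_{i\in I}Z_{a_i}$. For every function $f$
on $A^I$ we have
$\langle Q^{\otimes I}(p*q),f\rangle=\sum_a p(a)\,q^\top Z_af$. By the
Cauchy--Schwarz inequality, the square of this number is at most $\|p\|^2$
times
\[
\sum_{a\in A^I}(q^\top Z_af)(f^\top Z_a^\top q)
=(q\otimes f)^\top\Bigl(\sum_{a\in A^I}Z_a\otimes Z_a^\top\Bigr)(f\otimes q).
\]
Up to the order of the tensor factors, the matrix in the middle is the $|I|$-th
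tensor power of the matrix in (T4). So the displayed quantity is at most
$\nu^{2|I|}\|q\|^2\|f\|^2$, which proves (1).

For (2), split each tensor factor orthogonally into the constant and the
centered functions. This gives
\[
\|Sp\|^2=\sum_{T\subseteq I}n^{-|I\setminus T|}\|Q^{\otimes T}(p^T*p^T)\|^2
\le\sum_{T\subseteq I}n^{-|I\setminus T|}(\nu^2\gamma^2)^{|T|}.\qedhere
\]
\end{proof}

\begin{lm}
\label{lm-pi}
The set of distributions $p$ on $A$ with $\|p\|^2\le2/n$ is mapped into itself
by $S$, and contains a unique fixed point $\pi$. For every $p$ in this set,
$\|Sp-\pi\|\le\frac12\|p-\pi\|$. Moreover, $|n\pi(c)-1|\le n^{-1/5}$ for all
$c\in A$.
\end{lm}

\begin{proof}
The set is invariant by Lemma~\ref{lm-bilinear}(2). If $p,q$ belong to it, then
$Sp-Sq=(p-q)*p+q*(p-q)$ is a sum of two centered functions. Hence
\[
\|Sp-Sq\|\le2\nu\sqrt{2/n}\,\|p-q\|\le\tfrac12\|p-q\|,
\]
and the contraction principle yields $\pi$.

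Let $\upsilon$ be the uniform distribution. Then
$\|\pi-\upsilon\|=\|Q(\pi*\pi)\|\le2\nu/n$. Let $N_c$ be the $0$--$1$ matrix
which marks the cells with product $c$. By (T2), its row and column sums are at
most $\ell$, so $\|N_c\|\le\ell$; also
$|n\,\upsilon^\top N_c\upsilon-1|\le n^{-1/3}$. Since
$\pi(c)=\pi^\top N_c\pi$, the last assertion follows from
\[
|\pi(c)-\upsilon^\top N_c\upsilon|
\le\ell\,\|\pi-\upsilon\|(\|\pi\|+\|\upsilon\|)\le6\ell\nu n^{-3/2}.\qedhere
\]
\end{proof}

\begin{df}
A distribution $p$ on $A$ is \emph{settled} if $\|p-\pi\|\le1/(4n)$. A
distribution on $A^I$ is \emph{settled} if all of its one-coordinate marginals
are.
\end{df}

A settled distribution on $A$ has all its values between $1/(2n)$ and $3/(2n)$,
so its squared norm is at most $3/(2n)$. By Lemma~\ref{lm-pi}, $S$ maps settled
distributions to settled distributions.

\section{Random Terms at a Single Tuple}
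\label{sec-one}

Call $d\in A^k$ \emph{trivial} if $d=(e,\dots,e)$ for an idempotent element
$e$. Every term has value $e$ at this tuple. Our goal in this section is to
prove the following theorem about the other tuples.

\begin{thm}
\label{thm-one}
If $d\in A^k$ is nontrivial, then
\begin{enumerate}
\item[{\rm(1)}] $\|S^j\beta_7^d-\pi\|\le1/(8n)$ for all $j\ge K\ln(kn)$, and
\item[{\rm(2)}] $\beta_h^d\to\pi$ as $h\to\infty$.
\end{enumerate}
\end{thm}

We will show first that the distributions cannot remain close to point masses,
and then that a distribution which is not close to a point mass spreads out.
Both steps depend on the fact that short terms in a few elements rarely have
equal values. For $B\subseteq A$, let $B^{[s]}$ be the set of values of terms
of length at most $s$ whose variables are assigned elements of $B$.

\begin{lm}
\label{lm-free}
Let $\emptyset\neq B\subseteq A$ and $W:=B^{[s]}$, where
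$17|B|s\le\sqrt\ell$. After at most $|B|$ cells are deleted from $W\times W$,
the remaining cells have distinct products.
\end{lm}

\begin{proof}
For $w\in W$ let $\lambda(w)$ be the least $i$ with $w\in B^{[i]}$. For each
$c\in WW\setminus B$ choose one cell $(u,v)\in W\times W$ with product $c$. If
$c\in W\setminus B$, choose it so that $\lambda(u)+\lambda(v)=\lambda(c)$; a
shortest term for $c$ provides such a cell. The chosen cells have distinct
products.

Suppose that some $|B|+1$ cells of $W\times W$ are not chosen. Let $V$ be the
least set that contains $B$, contains the factors and products of these cells,
and contains, with each of its elements $c\notin B$, the factors of the cell
chosen for $c$. By induction on $\lambda(w)$, an element $w\in W$ gives rise to
at most $2\lambda(w)-1$ elements under the last rule, including itself. Hence
\[
|V|\le|B|+8s(|B|+1)\le17|B|s\le\sqrt\ell.
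\]
But $e(V,V,V)$ counts $|V|-|B|$ chosen cells and at least $|B|+1$ others. This
contradicts (T1).
\end{proof}

\begin{cor}
\label{cor-growth}
Let $B_0\subseteq A$ have two elements, and put $B_{j+1}:=B_jB_j$. If $h\ge2$
and $34\cdot2^h\le\sqrt\ell$, then $|B_h|>2^{2^{h-2}}$.
\end{cor}

\begin{proof}
Lemma~\ref{lm-free} gives $|B_{j+1}|\ge|B_j|^2-2$ for $j<h$. In particular,
$|B_1|\ge2$. We claim that $|B_2|\ge3$. This is clear if $|B_1|\ge3$. If
$|B_1|=2$, then $B_1\ne B_0$ by (T1). So $(B_0\times B_0)\cup(B_1\times B_1)$
has at least $7$ cells, whence $|B_1\cup B_2|\ge5$ and $|B_2|\ge3$. From $j=2$
on we therefore have $|B_{j+1}|-1\ge(|B_j|-1)^2$.
\end{proof}

\begin{lm}
\label{lm-escape}
Let $p_0,p_1,\dots$ be distributions on $A$ with $p_{j+1}\ge0.9\,Sp_j$ for all
$j$. Let $b\in A$ be nonidempotent, and suppose that $p_0(t^{\al A}(b))\ge\delta>0$
for all $t\in\Tm_{1,6}$. Then $\max p_j\le0.9$ for some
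$j\le6\log_2(1/\delta)+6$.
\end{lm}

\begin{proof}
Call $(aa,ax)$ and $(aa,xa)$ the \emph{children} of the pair $(a,x)$. All
descendants of $(a,x)$ in generation $j$ have the same first entry $a_j$, where
$a_0=a$ and $a_{j+1}=a_ja_j$. Let $E_j(a,x)$ be the set of their second entries
other than $a_j$. Call $(a,x)$ \emph{fertile} if $|E_2(a,x)|=4$. The entries of
a fertile pair are distinct.

\begin{clm}
\label{clm-fertile}
If $|B|\le2$ and $a\in W:=B^{[64]}$, then $(a,x)$ is fertile for all but at
most $25$ elements $x\in W$. Moreover, every fertile pair has at least $9$
distinct fertile descendants in generation $6$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-fertile}]
Let $W':=B^{[128]}$. By Lemma~\ref{lm-free}, at most $4$ cells of $W'\times W'$
share their product with another cell of $W'\times W'$. Let $F$ be the set of
their factors, so $|F|\le8$. The maps $x\mapsto ax$ and $x\mapsto xa$ are
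injective on $W\setminus F$. Hence, with at most $1+8+8+8$ exceptions, an
element $x\in W$ satisfies $x\ne a$ and $x,ax,xa\notin F$. For such an $x$ the
elements $a_1=aa$, $y=ax$, and $y'=xa$ are distinct, and so are the five
elements $a_1a_1$, $a_1y$, $ya_1$, $a_1y'$, $y'a_1$. Thus $(a,x)$ is fertile.

Now let $(a,x)$ be any fertile pair, and write $E_j=E_j(a,x)$. The products of
the $2|E_j|+1$ cells $(a_j,a_j)$, $(a_j,y)$, $(y,a_j)$ with $y\in E_j$ form the
set $E_{j+1}\cup\{a_{j+1}\}$. Lemma~\ref{lm-free}, applied to
$\{a,x\}^{[64]}$, gives $|E_{j+1}|\ge2|E_j|-2$ for $j\le5$. So $|E_6|\ge34$,
and by the first assertion $(a_6,y)$ is fertile for at least $9$ elements
$y\in E_6$.
\dia
\end{proof}

Suppose that for each $j=0,\dots,J$ there is an element $a_j$ with
$p_j(a_j)>0.9$. For $j<J$ we have $p_{j+1}(a_ja_j)>0.9^3>0.1$, so
$a_{j+1}=a_ja_j$. Let
\[
w_j:=p_j\bigl(\{x:(a_j,x)\text{ is fertile}\}\bigr).
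\]
Corollary~\ref{cor-growth}, with $B_0=\{b,bb\}$ and $h=5$, shows that the terms
in $\Tm_{1,6}$ take more than $25$ values at $b$. These values lie in
$\{a_0,b\}^{[64]}$. Hence $w_0\ge\delta$ by Claim~\ref{clm-fertile}.

If $y\ne a_{j+1}$, then $p_{j+1}(y)$ is at least $0.81$ times the sum of
$p_j(x)$ over all $x$ such that $(a_{j+1},y)$ is a child of $(a_j,x)$. All
these $x$ differ from $a_j$, so the estimate can be iterated. For $j+6\le J$
and $y\ne a_{j+6}$ it gives
\[
p_{j+6}(y)\ge0.81^6\sum_{x:\ y\in E_6(a_j,x)}p_j(x).
\]
Summing over those $y$ for which $(a_{j+6},y)$ is fertile, we get
$w_{j+6}\ge9\cdot0.81^6\,w_j\ge2w_j$. Therefore
$2^{\lfloor J/6\rfloor}\delta\le1$, which fails for
$J=6\lfloor\log_2(1/\delta)\rfloor+6$.
\end{proof}

\begin{lm}
\label{lm-spread}
If $p$ is a distribution on $A$ with $\max p\le0.9$, then
$\|S^jp-\pi\|\le1/(8n)$ for all $j\ge K\ell$.
\end{lm}

\begin{proof}
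We reduce the norm in two stages.

\begin{clm}
\label{clm-polylog}
There is a $j\le\ell$ such that $\max S^jp\le\ell^{-8}$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-polylog}]
We begin with a general observation. Let $r,q$ be distributions with
$r\ge\gamma q$. Suppose that every fiber of every composition of $L$
translations has $q$-measure at most $\eta$. Then
\begin{equation}
\label{eq-mark}
\max S^Lr\le\exp(-\gamma2^L)+\eta.
\end{equation}
Indeed, we can sample the $2^L$ leaves of the complete tree from $r$ by marking
each one independently with probability $\gamma$, drawing the marked leaves
from $q$, and drawing the others from the normalization of $r-\gamma q$. The
probability that no leaf is marked is at most $\exp(-\gamma2^L)$. Otherwise,
condition on the marks and on the values of all leaves except the first marked
one. The root is then the image of that leaf under a fixed composition of $L$
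translations. This proves~\eqref{eq-mark}.

Put $u:=\lceil\ln\ell\rceil$ and $\tau:=\exp(-u^2)$.

\emph{Case 1: $p(a)\ge\tau$ for at most one $a$.} The elements $a$ with
$p(a)<\tau$ have total measure at least $0.1$. Let $q$ be $p$ conditioned on
this set. Then $p\ge0.1q$ and $\max q\le10\tau$. Take
$L:=\lceil2\log_2u\rceil$. By (T2), the fibers of a composition of $L$
translations have at most $\ell^L$ elements. So~\eqref{eq-mark} yields
\[
\max S^Lp\le\exp(-u^2/10)+10\exp(uL-u^2)\le\ell^{-8}.
\]

\emph{Case 2: $p(a),p(b)\ge\tau$ for some $a\ne b$.} Take
$h:=\lceil2\log_2u\rceil+2$, so that $4u^2\le2^h\le8u^2$. Starting with
$B_0=\{a,b\}$, Corollary~\ref{cor-growth} gives $|B_h|>2^{u^2}$. Each element
of $B_h$ has $S^hp$-measure at least $\tau^{2^h}\ge\gamma:=\exp(-8u^4)$. Thus
$S^hp\ge\gamma q$, where $q$ is uniform on $B_h$.

Take $L:=u^5$, and apply translations by arbitrary elements $c_1,\dots,c_L$
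successively to $B_h$. All the images lie in
$\{a,b,c_1,\dots,c_L\}^{[2^h+L]}$. Lemma~\ref{lm-free} applies to this set,
because $17(L+2)(2^h+L)=O(u^{10})\le\sqrt\ell$. Hence each translation
decreases the size of the image by at most $L+2$. It follows that a fiber of
the composition has at most $1+L(L+2)=(L+1)^2$ elements in $B_h$.
By~\eqref{eq-mark},
\[
\max S^{h+L}p\le\exp(-\gamma2^L)+(L+1)^22^{-u^2}\le\ell^{-8}.
\]
In both cases we used $O(u^5)\le\ell$ steps.
\dia
\end{proof}

\begin{clm}
\label{clm-middle}
Every distribution $q$ on $A$ satisfies $\|Sq\|\le\sqrt{6/n}+\ell^3\|q\|^2$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-middle}]
For nonempty $B,C,D\subseteq A$, let $P:=|B||C||D|$ and let $M$ be the largest
of the three sizes. By (T2), $e(B,C,D)\le\ell P/M$. By (T3),
$e(B,C,D)-6P/n\le9\ell M$. The smaller of $\ell P/M$ and $9\ell M$ is at most
their geometric mean, so
\begin{equation}
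\label{eq-sets}
e(B,C,D)\le6P/n+3\ell\sqrt P.
\end{equation}
For a distribution $r$ with values $r_1\ge\dots\ge r_n$, put
$[r]_s:=\{a:r(a)>s\}$. Then $\int_0^1|[r]_s|\,ds=1$, and
\[
\int_0^1\sqrt{|[r]_s|}\,ds=\sum_{i=1}^n r_i\bigl(\sqrt i-\sqrt{i-1}\bigr)
\le\sum_{i=1}^n\frac{r_i}{\sqrt i}\le\sqrt{1+\ell}\,\|r\|.
\]
Now let $r=Sq$. Integrating~\eqref{eq-sets}, we obtain
\begin{align*}
\|r\|^2=\sum_{a,b}q(a)q(b)r(ab)
&=\iiint_{[0,1]^3}e([q]_s,[q]_t,[r]_v)\,ds\,dt\,dv\\
&\le6/n+3\ell(1+\ell)^{3/2}\|q\|^2\|r\|.
\end{align*}
The claim follows, since $3\ell(1+\ell)^{3/2}\le\ell^3$.
\dia
\end{proof}

By Claim~\ref{clm-polylog}, the sequence $x_j:=\|S^jp\|$ reaches a value at
most $\ell^{-4}$ within $\ell$ steps. From then on, Claim~\ref{clm-middle}
gives $x_{j+1}\le\sqrt{6/n}+x_j/2\le\ell^{-4}$. After $O(\ell)$ further steps
we have $x_j\le5/\sqrt n$, and then $x_{j+1}^2\le2/n$ by
Lemma~\ref{lm-bilinear}(2). By Lemma~\ref{lm-pi}, each later step at least
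halves the distance to $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
Some term of height at most $1$ has a nonidempotent value $b$ at $d$. This is
clear if $d$ has a nonidempotent entry. Otherwise $d$ has distinct idempotent
entries $e,e'$, and $ee'$ is not idempotent by (T1) for $V=\{e,e',ee'\}$.
Consequently, for $h\ge7$ the distribution $\beta_h^d$ gives measure at least
$1/|\Tm_{k,h}|$ to each $t^{\al A}(b)$ with $t\in\Tm_{1,6}$.

For (1), apply Lemma~\ref{lm-escape} with $p_j=S^j\beta_7^d$ and
$\delta=(k+1)^{-128}$, and then apply Lemma~\ref{lm-spread}.

For (2), equation~\eqref{eq-rec} shows that Lemma~\ref{lm-escape} applies to
every sufficiently late tail of the sequence $(\beta_h^d)$. So
$\max\beta_h^d\le0.9$ for infinitely many $h$. By Lemma~\ref{lm-spread}
and~\eqref{eq-shadow}, $\beta_h^d$ is settled for infinitely many $h$. Whenever
it is settled,
\[
\|\beta_{h+1}^d-\pi\|\le\tfrac12\|\beta_h^d-\pi\|+2\epsilon_h.
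\]
As $\epsilon_h\to0$, the sequence is eventually settled and converges to $\pi$.
\end{proof}

\section{Random Terms at a Pair of Tuples}
\label{sec-two}

Let $p$ be a settled distribution on $A^2$, and let $(X,X')$ have distribution
$p$. We measure the dependence between $X$ and $X'$ by their \emph{maximal
correlation} $\rho(p)$. This is the maximum of $\E f(X)g(X')$ over all real
functions $f,g$ such that $f(X)$ and $g(X')$ have mean $0$ and variance $1$.
Equivalently,
\begin{equation}
\label{eq-gap}
1-\rho(p)=\min_{f,g}
\frac{\E(f(X)-g(X'))^2}{\operatorname{Var}f(X)+\operatorname{Var}g(X')},
\end{equation}
where the minimum is over all $f,g$ that are not both constant.

Applying the definition to indicator functions, we see that each value of $p$
differs by at most $3\rho(p)/(2n)$ from the corresponding value of the product
of its marginals. Thus $\|p\|\le3/(2n)+3\rho(p)/2$, and
\begin{equation}
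\label{eq-small}
\rho(p)\le1/(3n)\qquad\text{implies}\qquad\|p\|\le2/n.
\end{equation}

The first part of the next lemma refines, for our operation, the tensorization
argument of Witsenhausen~\cite{witsenhausen}.

\begin{lm}
\label{lm-corr}
Let $p$ be a settled distribution on $A^2$, and let $\rho=\rho(p)$.
\begin{enumerate}
\item[{\rm(1)}] $\rho(Sp)\le\rho(1+3\rho)/4$. Equivalently,
$1-\rho(Sp)\ge(1-\rho)(1+3\rho/4)$.
\item[{\rm(2)}] If $0<\delta\le1/(2n^2)$ and $p$ takes a value at least
$\delta$ off the diagonal, then $1-\rho(S^3p)\ge\delta^8/(4n)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $(X,X')$ and $(Y,Y')$ be independent with distribution $p$, and let
$F=f(XY)$ and $G=g(X'Y')$ have mean $0$ and variance $1$. Decompose $F$
orthogonally as $F_1+F_2+F_3$, where $F_1:=\E(F\mid X)$ and $F_2:=\E(F\mid Y)$.
Decompose $G$ in the same way.

Write $F_1=\phi(X)$, and let $q$ be the distribution of $X$. The function
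$(\phi q)*q$ is centered. Since $q$ and $Sq$ are settled, we have
$\|\phi q\|^2\le(2/n)\E F_1^2$, $\|q\|^2\le2/n$, and $\|f\|^2\le2n$. By
Lemma~\ref{lm-bilinear}(1),
\[
\E F_1^2=\E F_1F=\langle(\phi q)*q,f\rangle\le\nu\sqrt{8/n}\,(\E F_1^2)^{1/2}.
\]
So $\E F_1^2\le8\nu^2/n\le1/8$, and the same holds for $F_2$, $G_1$, and $G_2$.
The numbers $\alpha_i:=(\E F_i^2\,\E G_i^2)^{1/2}$ therefore satisfy
$\alpha_1+\alpha_2\le\frac14$ and $\alpha_1+\alpha_2+\alpha_3\le1$.

By independence, $\E F_iG_j=0$ for $i\ne j$. For $i=1,2$ we have
$\E F_iG_i\le\rho\alpha_i$. Also $\E F_3G_3\le\rho^2\alpha_3$: the functions
$F_3$ and $G_3$ have mean $0$ in each variable separately, and on such
functions the correlation form is the tensor square of a form of norm $\rho$.
Adding these estimates gives $\E FG\le\rho/4+3\rho^2/4$, proving (1).

For (2), let $R_0:=\{x\in A^2:p(x)\ge\delta\}$ and $R_{i+1}:=R_iR_i$. Then
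$S^ip\ge\delta^{2^i}$ on $R_i$. Both projections of $R_0$ are onto, since $p$
is settled. The same is true of each $R_i$, since $AA=A$ by (T2). As $R_0$ is
not contained in the diagonal, (T6) shows that $R_0$ and $R_1$ are not both
graphs of permutations. By symmetry, we may assume that $(a,c),(b,c)\in R_i$
for some $i\in\{0,1\}$ and $a\ne b$.

Given $y,z\in A$, choose $(y,y')\in R_i$ and $(z,z')\in R_{i+1}$. Then
$R_{i+2}$ relates both $(ay)z$ and $(by)z$ to $(cy')z'$. By (T5), $R_{i+2}$ is
therefore a connected bipartite graph on two copies of $A$. Let $f,g$ attain
the maximal correlation for $S^{i+2}p$. Two values of $f$ differ by at least
$1$, and the corresponding vertices are joined by a path with fewer than $2n$
edges. The Cauchy--Schwarz inequality along this path gives
$2-2\rho(S^{i+2}p)\ge\delta^8/(2n)$. Finally, $\rho(S^3p)\le\rho(S^{i+2}p)$
by~(1).
\end{proof}

\begin{thm}
\label{thm-two}
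\leavevmode
\begin{enumerate}
\item[{\rm(1)}] For $p$ and $\delta$ as in Lemma~\ref{lm-corr}{\rm(2)}, we have
$\|S^jp\|\le2/n$ for all $j\ge K\ln(1/\delta)$.
\item[{\rm(2)}] If $D$ consists of two distinct nontrivial $k$-tuples, then
$\|\beta_h^D\|\le2/n$ for all sufficiently large $h$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lm-corr}(1), an application of $S$ multiplies $1-\rho$ by at
least $11/8$ if $\rho\ge\frac12$, and multiplies $\rho$ by at most $5/8$ if
$\rho\le\frac12$. So (1) follows from Lemma~\ref{lm-corr}(2)
and~\eqref{eq-small}.

For (2), suppose first that $p,p'$ are settled and $p'\ge(1-\epsilon)p$, where
$0\le\epsilon<1$. Each marginal of $p'$ is at most $1+2n\epsilon$ times the
corresponding marginal of $p$, so the variances in~\eqref{eq-gap} compare in
the same way. Hence
\begin{equation}
\label{eq-perturb}
1-\rho(p')\ge\frac{1-\epsilon}{1+2n\epsilon}\,\bigl(1-\rho(p)\bigr).
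\end{equation}

Now let $h$ be large. By Theorem~\ref{thm-one}(2), $\beta_h^D$ is settled. Put
$g_h:=1-\rho(\beta_h^D)$. Some variable distinguishes the two tuples, so
$\beta_h^D$ has a positive value off the diagonal. By~\eqref{eq-rec},
$\beta_{h+3}^D$ is at least a positive multiple of $S^3\beta_h^D$. Thus
$g_{h+3}>0$ by Lemma~\ref{lm-corr}(2) and~\eqref{eq-perturb}.

Let $\eta:=1/(3n)$. The function $g\mapsto g(1+\frac34(1-g))$ is increasing on
$[0,1]$. Hence Lemma~\ref{lm-corr}(1), \eqref{eq-rec}, and~\eqref{eq-perturb}
give
\[
g_{h+1}\ge(1+\eta/2)\min(g_h,1-\eta)
\]
for all large $h$. Therefore $g_h\ge1-\eta$ eventually, and~\eqref{eq-small}
applies.
\end{proof}

\section{The Limit Distribution of Random Terms}
\label{sec-main}

We can now state the main result. Recall that $\al A$ satisfies Global
Assumption~\ref{global}, which does not involve $k$, and that $\pi$ is the
nearly uniform distribution of Lemma~\ref{lm-pi}.

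\begin{thm}
\label{thm-main}
Let $D\subseteq A^k$ be a set of $m\ge1$ nontrivial tuples, and let
$f\colon D\to A$ be any function. Then
\begin{enumerate}
\item[{\rm(1)}] the proportion of terms $t\in\Tm_{k,h}$ such that $t^{\al A}$
agrees with $f$ on $D$ tends to $\prod_{d\in D}\pi(f(d))$ as $h\to\infty$, and
\item[{\rm(2)}] there is such a term of height at most $K\ln(kmn)$.
\end{enumerate}
\end{thm}

It remains to pass from two coordinates to $m$ coordinates. Call a distribution
$p$ on $A^I$ \emph{$r$-flat} if $\|p^T\|^2\le(2/n)^{|T|}$ for all
$T\subseteq I$ with $|T|\le r$. As in~\cite{dlv}, the idea is that a bounded
number of multiplications increases $r$ by a constant factor.

\begin{lm}
\label{lm-boost}
Let $p$ be a $2$-flat distribution on $A^I$, where $|I|=m\ge1$, and let
$0<\eta<1$. For all $j\ge K\ln(mn/\eta)$ and all $x\in A^I$,
\[
\left|\frac{S^jp(x)}{\pi^{\otimes I}(x)}-1\right|\le\eta.
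\]
\end{lm}

\begin{proof}
Suppose that $q$ is $r$-flat, with $r\ge2$. Passing to a marginal cannot
decrease the norm of a nonnegative function. So for $|T|\le3r/2$ we have
\[
\|q^T\|^2\le(2/n)^{\min(r,|T|)}\le\gamma_0^{|T|},
\qquad\text{where }\gamma_0:=(2/n)^{2/3}.
\]
Put $\gamma_{i+1}:=1/n+\nu^2\gamma_i^2$. Since $\nu^2=n^{0.51}$, we have
$\gamma_1\le n^{-0.8}$ and $\gamma_2\le2/n$. Two applications of
Lemma~\ref{lm-bilinear}(2) show that $S^2q$ is $\lfloor3r/2\rfloor$-flat. As
$\lfloor3r/2\rfloor\ge4r/3$, we obtain an $m$-flat distribution from $p$ in
$O(\ln 2m)$ steps.

Say that a distribution $q$ on $A^I$ has a \emph{$\theta$-expansion} if
\[
q=\sum_{T\subseteq I}q_T\otimes\pi^{\otimes(I\setminus T)},
\]
where $q_\emptyset=1$ and each $q_T$ is a centered function on $A^T$ with
$\|q_T\|\le\theta^{|T|}$. Every $m$-flat distribution has a
$(5/\sqrt n)$-expansion. Indeed, let $Pf:=f-(\sum_af(a))\pi$ for functions $f$
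on $A$. Then $\|P\|\le1+\sqrt n\,\|\pi\|\le3$, and we can take
$q_T:=P^{\otimes T}q^T$.

\begin{clm}
\label{clm-expand}
If $q$ has a $\theta$-expansion with $\theta\le5/\sqrt n$, then $Sq$ has a
$(\theta/2)$-expansion.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-expand}]
Since $\pi*\pi=\pi$, multiplying out $q*q$ gives an expansion whose component
at $U\subseteq I$ is
\[
\sum_{T\cup T'=U}
\bigl(q_T\otimes\pi^{\otimes(U\setminus T)}\bigr)*
\bigl(q_{T'}\otimes\pi^{\otimes(U\setminus T')}\bigr).
\]
Along each coordinate in $U$, at least one of the two factors sums to $0$. So
every summand is centered. By Lemma~\ref{lm-bilinear}(1), the norm of the sum
is at most
\[
\bigl(\nu(\theta^2+2\theta\|\pi\|)\bigr)^{|U|}
\le(9\nu\theta/\sqrt n)^{|U|}\le(\theta/2)^{|U|}.
\]
This is the required bound.
\dia
\end{proof}

After $O(\ln(mn/\eta))$ further steps, and at all later steps, we therefore
have a $\theta$-expansion with $\theta=\eta/(4mn)$. All values of $\pi$ are at
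least $1/(2n)$, so the relative error in the lemma is at most
$(1+2n\theta)^m-1\le e^{\eta/2}-1\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorems~\ref{thm-one}(2) and~\ref{thm-two}(2), $\beta_h^D$ is $2$-flat for
all large $h$. Given $0<\eta<1$, Lemma~\ref{lm-boost} provides a $j$ such that
$\|S^j\beta_h^D-\pi^{\otimes D}\|\le\eta$ for all these $h$. Together
with~\eqref{eq-shadow}, this proves (1).

For (2), use Theorem~\ref{thm-one}(1) to choose $j=O(\ln(kn))$ such that
$\|S^j\beta_7^d-\pi\|\le1/(8n)$ for all $d\in D$. Put
\[
p:=\Bigl(1-\frac1{16n}\Bigr)S^j\beta_7^D+\frac1{16n}\beta_0^D.
\]
This distribution is settled. Any two tuples in $D$ are distinguished by a
variable, so each two-coordinate marginal of $p$ takes a value at least
$\delta:=1/(16kn^2)$ off the diagonal. By Theorem~\ref{thm-two}(1), $p$ becomes
$2$-flat after $O(\ln(kn))$ applications of $S$. By Lemma~\ref{lm-boost} with
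$\eta=\frac12$, there is an $i=O(\ln(kmn))$ such that $S^ip$ is positive on all
of $A^D$. Every function in the support of $S^ip$ is induced on $D$ by a term
of height at most $i+j+7$.
\end{proof}

\section{Application to Term Continuity and to the Height of Terms}
\label{sec-appl}

We now answer the two questions raised in the Introduction.

\subsection{Clark's conjecture}

\begin{cor}
\label{cor-clark}
Almost every finite groupoid is asymptotically complete and has no subgroupoid
with a separating relation. Hence almost every finite groupoid is term
continuous.
\end{cor}

\begin{proof}
By Lemma~\ref{lm-typical}, it suffices to consider $\al A$ as in Global
Assumption~\ref{global}. At a trivial tuple $(e,\dots,e)$, all terms have value
$e$ and the generated subgroupoid is $\{e\}$. At a nontrivial tuple $d$ we have
$\beta_h^d(a)\to\pi(a)>0$ for every $a\in A$. So $\al A$ is asymptotically
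complete, and its proper subgroupoids have only one element. These have no
separating relations. A separating relation of $\al A$ containing $(a,b)$ would
contain all pairs $((ay)z,(by)z)$, and by (T5) one of them lies on the
diagonal. So there is no such relation, and Theorem~\ref{thm-clark} applies.
\end{proof}

Theorem~\ref{thm-main}(1) gives more: every finite groupoid $\al B$ in the
variety generated by $\al A$ is asymptotically complete. Indeed, for any fixed
$k$-ary term $s$, the proportion of $t\in\Tm_{k,h}$ with $t^{\al A}=s^{\al A}$
has a positive limit, and all these terms satisfy $t^{\al B}=s^{\al B}$.

\subsection{The height of term operations}

By Theorem~\ref{thm-main}, the term operations of $\al A$ are exactly the
operations $f$ such that $f(e,\dots,e)=e$ for every idempotent $e$. Let
$H_{\al A}(k)$ be the least $h$ such that every $k$-ary term operation is
induced by a term of height at most $h$. Theorem~\ref{thm-main}(2) gives
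$H_{\al A}(k)=O(k\ln n)$. Using (T7), we can determine the leading term.

\begin{thm}
\label{thm-height}
Almost every finite groupoid $\al A$ satisfies, with $n=|A|$ and for all
$k\ge1$,
\[
k\log_2n-\log_2\log_2(k+1)\le H_{\al A}(k)\le(k+K\ln2k)\log_2n.
\]
\end{thm}

\begin{proof}
Again we may work under Global Assumption~\ref{global}. By (T2) there are at
least $n^{n^k-\ell}\ge2^{n^k}$ term operations of arity $k$. Since
$|\Tm_{k,h}|<(k+1)^{2^h}$, the lower bound follows.

For the upper bound, consider any function into $A$ that is defined on at most
$n^2$ nontrivial tuples of a common length at most $n$. By
Theorem~\ref{thm-main}(2), it is induced by a term of height $O(\ell)$. We call
such terms \emph{gates}. Choose two nonidempotent elements, and name them $0$
and $1$. Our $k$-ary terms will be evaluated only at nontrivial tuples, since
all term operations agree at the trivial ones.

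Let $x\circ y$ be a gate with value $0$ at every nontrivial pair. A
$\circ$-product of two or more factors is $0$ unless all factors equal the same
idempotent. So a balanced $\circ$-product $z$ of $x_1,x_1,x_2,\dots,x_k$ has
constant value $0$ and height $O(\ell\ln2k)$. All pairs in $\{0\}\times A$ and
in $\{0,1\}^2$ are nontrivial. Hence a gate applied to $(z,x_i)$ can test
whether $x_i$ has a given value, and a balanced tree of gates can form the
conjunction of $k$ such tests. With one more gate we obtain, for every
nontrivial $d$ and all $a,a'\in A$, a term of height $O(\ell\ln2k)$ whose value
is $a'$ at $d$ and $a$ elsewhere.

Next, label the nodes of the complete binary tree of height
$\lceil k\log_2n\rceil$ as follows. The root is labeled $0$. The children of a
node labeled $c$ are labeled $a$ and $b$, where $(a,b)$ is the cell that (T7)
provides for $c$. If every leaf is assigned its label, the root evaluates to
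$0$. If exactly one leaf is assigned a different element, then by (T7) every
ancestor of that leaf evaluates to an element other than its label. In that
case the value at the root is not $0$.

Associate distinct leaves with the nontrivial $k$-tuples, and let $U$ be a set
of such tuples. At the leaf of each $d\in U$, substitute a term whose value
differs from the label of that leaf exactly at $d$. At every other leaf,
substitute a term whose value is always the label. The resulting term $t_U$ has
height $k\log_2n+O(\ell\ln2k)$, and $t_U^{\al A}(d)\ne0$ if and only if
$d\in U$.

Finally, let $f$ be a $k$-ary term operation. For $c\in A$ let $U_c$ be the set
of nontrivial tuples $d$ with $f(d)=c$. The $n$-tuple
$(t_{U_c}^{\al A}(d))_{c\in A}$ has exactly one entry other than $0$, and its
position is $f(d)$. There are fewer than $n^2$ tuples with exactly one entry
other than $0$, and all of them are nontrivial. So a single gate can return
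this position.
\end{proof}

In particular, almost every $n$-element groupoid has a discriminator term, a
Maltsev term, and a majority term of height $O(\log n)$, and hence of length
$n^{O(1)}$. Polynomial length also suffices for any fixed satisfiable strong
idempotent linear Maltsev condition, because such a condition has a model on
every nonempty set~\cite[Corollary~3.8]{bs}.

Our proof does not give an efficient way to find these terms.

\begin{prb}
Is there an algorithm which, for almost all $n$-element groupoids, writes out a
discriminator term in time polynomial in $n$?
\end{prb}

\subsection{Other languages}

The upper bound extends to every language covered by Murski\v{\i}'s theorem.

\begin{cor}
Let $\mathcal L$ be a finite language with a symbol of arity at least $2$.
There is a constant $K_{\mathcal L}$ such that almost every finite
$\mathcal L$-algebra $\al B$ satisfies
$H_{\al B}(k)\le(k+K_{\mathcal L}\ln2k)\log_2|B|$ for all $k\ge1$.
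\end{cor}

\begin{proof}
Let $\mathcal L=\{g_1,\dots,g_r\}$, where $g_1$ has arity at least $2$. If
$\al B$ is uniformly random, then $xy:=g_1(x,y,\dots,y)$ defines a uniformly
random groupoid $\al A$, which we may assume to be typical. For $x\in B^k$ put
\[
x^+:=\bigl(x_1,\dots,x_k,\ g_1(x_1,\dots,x_1),\dots,g_r(x_1,\dots,x_1)\bigr).
\]
This tuple is trivial for $\al A$ only if $x=(e,\dots,e)$ and $\{e\}$ is a
subuniverse of $\al B$. In that case every term operation of $\al B$ has value
$e$ at $x$. Hence each $k$-ary term operation of $\al B$ has the form
$x\mapsto F(x^+)$ for a $(k+r)$-ary term operation $F$ of $\al A$. Now apply
Theorem~\ref{thm-height} to $F$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lm-typical}}

Let the $n^2$ entries of the table be independent and uniform. We show that
each condition fails with probability tending to $0$. The counts for (T1) and
(T6) are variants of those used to exclude subalgebras and automorphisms
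in~\cite{murskii} and \cite[Sections~4--5]{bs}.

\subsection*{Condition (T1)}
The probability of failure is at most
\[
\sum_{1\le v\le\sqrt\ell}n^v\binom{v^2}{v+1}\Bigl(\frac vn\Bigr)^{v+1}
\le\frac1n\sum_{1\le v\le\sqrt\ell}v^{3v+3}=n^{-1+o(1)}.
\]

\subsection*{Condition (T2)}
The expected number of idempotents is $1$, so Markov's inequality applies. A
given element occurs more than $\ell$ times in a given row or column with
probability at most $1/\lceil\ell\rceil!$, which decays faster than any power
of $n$. By Chernoff's bound, its total number of occurrences differs from $n$
by more than $n^{2/3}$ with probability at most $2\exp(-n^{1/3}/3)$. Now take
union bounds.

\subsection*{Condition (T3)}
We may assume that $B,C,D$ are nonempty. The variable $e(B,C,D)$ is binomial
with mean $|B||C||D|/n$. A binomial variable $X$ satisfies
$\Pr(X\ge t)\le2^{-t}$ for $t\ge6\E X$. So a given triple with sizes $b,c,d$
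violates (T3) with probability at most $n^{-2(b+c+d)}$. There are at most
$n^{b+c+d}$ such triples, and the total probability is $O(n^{-3})$.

\subsection*{Condition (T4)}
We use the following consequence of the matrix Bernstein inequality
\cite[Theorem~1.6]{tropp}. If $X_1,\dots,X_n$ are independent $N\times N$
random matrices with $\E X_i=0$ and $\|X_i\|\le R$, then
\begin{equation}
\label{eq-bernstein}
\Pr\Bigl(\Bigl\|\sum_iX_i\Bigr\|\ge t\Bigr)
\le2N\exp\Bigl(-\frac{t^2/2}{nR^2+Rt/3}\Bigr).
\end{equation}

The matrices $Y_a:=Z_a\otimes Z_a^\top$ depend on different rows of the table,
so they are independent. We have $Z_a=P_aQ$, where $P_a$ is the $0$--$1$ matrix
of the map $b\mapsto ab$. The matrix $P_a^\top P_a$ is diagonal, and its
diagonal entries count the occurrences of the elements in row $a$. So
$\|Y_a\|\le\mu_a\le n$, where $\mu_a$ is the largest of these counts.
Furthermore, $\E Z_a(b,c)Z_a(b',c')$ equals $Q(c,c')/n$ if $b=b'$, and equals
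$0$ otherwise. Up to a permutation of columns, $\E Y_a$ is therefore
$\frac1n\mathrm{Id}\otimes Q$, and $\|\E Y_a\|=1/n$.

Let $Y_a':=Y_a$ if $\mu_a\le\ell$, and $Y_a':=0$ otherwise. By the estimate
for (T2), $\Pr(\mu_a>\ell)\le n^{-2}$. Hence $\|\E Y_a'\|\le2/n$, and with
probability tending to $1$ we have $Y_a'=Y_a$ for all $a$.
Apply~\eqref{eq-bernstein} to the matrices $Y_a'-\E Y_a'$, with $N=n^2$,
$R=2\ell$, and $t=n^{0.505}$. With probability tending to $1$ we get
$\|\sum_aY_a\|\le n^{0.505}+2\le\nu^2$.

\subsection*{Condition (T5)}
Fix $a\ne b$, and put $t:=\lceil4\ell\rceil$. Examine the pairs $(ay,by)$ one
at a time. Keep a pair if its entries differ from each other, from $a$ and $b$,
and from all entries kept earlier. Stop when $t$ pairs have been kept. Until
then each pair is kept with conditional probability at least $\frac12$, so the
procedure fails with probability $e^{-\Omega(n)}$.

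The $2t$ rows indexed by the kept entries have not been examined. The pairs
$(uz,vz)$, with $(u,v)$ kept and $z\in A$, are thus $tn$ independent uniform
elements of $A^2$, and each gives an edge of the graph in (T5). The probability
that none is a loop is at most $e^{-t}\le n^{-4}$. For a given set of
$i\le n/2$ vertices, the probability that none joins the set to its complement
is at most $(1-i/n)^{tn}\le n^{-4i}$. So the condition fails for $(a,b)$ with
probability $O(n^{-3})$, and there are fewer than $n^2$ pairs $(a,b)$.

\subsection*{Condition (T6)}
Fix permutations $\phi\ne\mathrm{id}$ and $\psi$. The permutation
$(x,y)\mapsto(\phi(x),\phi(y))$ moves at least $4n-4$ cells, so it has at most
$n^2-(2n-2)$ cycles. A table that satisfies $\phi(x)\phi(y)=\psi(xy)$ is
determined by one entry from each cycle. Hence (T6) fails with probability at
most $(n!)^2n^{2-2n}$, which tends to $0$ by Stirling's formula.

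\subsection*{Condition (T7)}
Fix $c\in A$, and call a row \emph{single} if it contains $c$ exactly once.
Call a column \emph{free} if it has no occurrence of $c$ outside the single
rows. A row is single with probability $e^{-1}+o(1)$, and a column omits $c$
with probability $e^{-1}+o(1)$. By Chernoff's bound, with probability
$1-e^{-\Omega(n)}$ there are at least $n/4$ single rows and at least $n/4$ free
columns.

Condition on the set of single rows and on the contents of all other rows, and
assume that these two bounds hold. The positions of $c$ in the single rows are
independent and uniform. Let $Y$ be the number of free columns that receive
exactly one of them. Then
\[
\E Y\ge\frac n4\cdot\frac14\Bigl(1-\frac1n\Bigr)^{n-1}\ge\frac n{50},
\]
and changing one position changes $Y$ by at most $2$. The bounded differences
inequality~\cite{mcdiarmid} gives
$\Pr(Y=0)\le\exp\bigl(-2(n/50)^2/(4n)\bigr)$. If $Y>0$, then $c$ has an
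occurrence of the required kind. A union bound over $c$ finishes the proof of
Lemma~\ref{lm-typical}.\qed

\end{document}
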